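\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Singular problems with a gradient term of arbitrary growth]{Boundary asymptotics for singular elliptic problems with a gradient term of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary profile of positive solutions of $-\Delta_pu+\vartheta|\nabla u|^q=u^{-\gamma}+f(u)$ with zero Dirichlet data, and of their gradients, for every $q>0$. The range $q\le p$ in $C^2$ domains was treated by P.~Le. For $\gamma>1$ and $\vartheta>0$ there is a transition at $q_*=p\gamma/(\gamma-1)$. The known profile persists for $q<q_*$, its coefficient changes at $q=q_*$, and for $q>q_*$ its exponent becomes $q/(q+\gamma)$. In each case we characterize the bounded open sets in which the asymptotics hold. For $q\le q_*$, the formulas for $u$ and for $\nabla u$ are each equivalent to a flatness condition weaker than $C^1$. For $q>q_*$, the formula for $u$ holds in every bounded open set, and the one for $\nabla u$ is equivalent to an asymptotic interior ball condition. For $\gamma\le1$ there is no transition. We also prove the existence of solutions for all $q$.
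\end{abstract}

\maketitle

\section{Introduction}
This paper is about the boundary profile of solutions to the Dirichlet problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_pu+\vartheta|\nabla u|^q=u^{-\gamma}+f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The standing hypotheses are $p>1$, $\gamma>0$, $q>0$, $\vartheta\ge0$ and $f\in C([0,\infty))$. Unless more is stated, $\Omega$ is any nonempty bounded open subset of $\R^N$, $N\ge1$.

A \emph{solution} is a function $u\in C^1(\Omega)\cap C(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$ and satisfies the equation in distributions. When $q\le p$ and $\Omega$ is $C^2$, this is the same as a bounded weak solution \cite[Lemma 9]{Le}. When $q>p$, interior regularity has to be part of the definition. Indeed, if $N>q/(q-p+1)$, a multiple of $|x|^{(q-p)/(q-p+1)}$ is a $W^{1,q}_{\rm loc}$ solution of $-\Delta_pw+|\nabla w|^q=0$ with unbounded gradient.

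We write $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$ and $I_\delta=\{x\in\Omega: d(x)<\delta\}$. For $x\in\Omega$, we let $\hat x$ be any nearest point of $\partial\Omega$ and put $\eta(x)=(x-\hat x)/d(x)$. Limits as $d(x)\to0$ are meant uniformly in $x$ and in the choice of $\hat x$. For $\gamma>1$ we seek $a\in(0,1)$ and $A>0$ such that
\begin{align}
u(x)/d(x)^a&\longrightarrow A&&\text{as }d(x)\to0,\label{V}\\
d(x)^{1-a}\nabla u(x)-aA\,\eta(x)&\longrightarrow0&&\text{as }d(x)\to0.\label{G}
\end{align}

For $p=2$ and $\vartheta=0$, the growth of $u$ in smooth domains was found by Crandall, Rabinowitz and Tartar \cite{CRT}, Lazer and McKenna \cite{LM}, and Gui and Lin \cite{GL}. For the same operator, Guo, Li and Zhang \cite{GLZ} studied Lipschitz domains. In particular, they showed that $u$ is comparable to $d^{2/(1+\gamma)}$ in $C^1$ domains when $\gamma>1$. Esposito and Sciunzi \cite{ES} proved a Hopf lemma for $p>1$ and $\vartheta=0$ by rescaling to a half-space. Boundary expansions of $u$ for the Laplacian with a gradient term appear in \cite{GP,Zhang}.

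Our starting point is the paper of Le \cite{Le}; see \cite{Le2} for half-spaces. Its Theorem 1 states that \eqref{V} and \eqref{G} hold with
\begin{equation}\label{Le-const}
a=\frac p{\gamma+p-1},\qquad A=\left(\frac{(\gamma+p-1)^p}{p^{p-1}(p-1)(\gamma-1)}\right)^{\frac1{\gamma+p-1}},
\end{equation}
provided $\gamma>1$, $0<q\le p$, $\Omega$ is $C^2$, and $f$ is locally Lipschitz on $(0,\infty)$. We remove the bound on $q$, and we replace the hypothesis on $\Omega$ by necessary and sufficient conditions.

To formulate them, set
\[
\omega(t)=\sup\left\{\frac{|d(z)-\langle z-\hat x,\eta(x)\rangle|}{d(x)}:\ x\in\Omega,\ d(x)\le t,\ |z-x|\le\frac{d(x)}2\right\},
\]
where all choices of $\hat x$ are allowed. We consider a flatness condition and an asymptotic interior ball condition:
\begin{gather}
\omega(t)\to0\quad\text{as }t\to0^+,\tag{F}\label{F}\\
d(2x-\hat x)/d(x)\to2\quad\text{as }d(x)\to0.\tag{I}\label{I}
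\end{gather}
Every $C^1$ domain satisfies \eqref{F}, and \eqref{F} implies \eqref{I} (Lemma \ref{lem:dist}). A punctured disc satisfies \eqref{I} but not \eqref{F}. A square satisfies neither.

For $\gamma>1$ define
\[
q_*=\frac{p\gamma}{\gamma-1}>p,\qquad \vartheta_*=\begin{cases}\vartheta&\text{if }q=q_*,\\0&\text{if }q\ne q_*.\end{cases}
\]
The next two theorems are our main results.

\begin{theorem}\label{th:sub}
Let $\gamma>1$, and suppose that $q\le q_*$ or $\vartheta=0$. Put $a=p/(\gamma+p-1)$, and let $A$ be the unique positive root of
\begin{equation}\label{P}
P(A):=(p-1)(1-a)a^{p-1}A^{\gamma+p-1}+\vartheta_*a^qA^{\gamma+q}=1.
\end{equation}
For every solution $u$ of \eqref{main},
\[
\eqref{V}\quad\Longleftrightarrow\quad\eqref{G}\quad\Longleftrightarrow\quad\Omega\text{ satisfies }\eqref{F}.
\]
When these hold, $|\nabla u|\le Cd^{a-1}$ in $\Omega$ and $u\in C^{0,a}(\overline\Omega)$.
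\end{theorem}

If $\vartheta_*=0$, the root of \eqref{P} is the constant in \eqref{Le-const}. At $q=q_*$ the absorption lowers this constant. Beyond $q_*$ it changes the exponent.

\begin{theorem}\label{th:super}
Let $\gamma>1$, $\vartheta>0$ and $q>q_*$. Put
\[
a=\frac q{q+\gamma},\qquad A=(\vartheta a^q)^{-\frac1{q+\gamma}},
\]
and let $u$ be a solution of \eqref{main} in an arbitrary bounded open set $\Omega$.
\begin{enumerate}
\item[(i)] The limit \eqref{V} holds, $|\nabla u|\le Cd^{a-1}$ in $\Omega$, and $u\in C^{0,a}(\overline\Omega)$.
\item[(ii)] The limit \eqref{G} holds if and only if $\Omega$ satisfies \eqref{I}.
\end{enumerate}
\end{theorem}

Thus, in a $C^1$ domain and for every $q>0$, we have $d(x_n)^{1-a}\partial_{\nu_n}u(x_n)\to aA\beta$ whenever $d(x_n)\to0$, $|\nu_n|=1$ and $\langle\nu_n,\eta(x_n)\rangle\to\beta$. We can also say exactly when absorption gives the solution finite energy.

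\begin{corollary}\label{co:sob}
Let $\gamma>1$ and $\vartheta>0$, and let $u$ solve \eqref{main} in a $C^1$ domain. For $1\le r<\infty$,
\[
u\in W^{1,r}_0(\Omega)\quad\Longleftrightarrow\quad r<\max\left\{\frac{\gamma+p-1}{\gamma-1},\frac{q+\gamma}{\gamma}\right\}.
\]
For $r=p$ this condition reads $(p-1)\gamma<\max\{2p-1,q\}$.
\end{corollary}

A similar division into three regimes is known for a different problem, namely the state-constraint solution of $-\Delta u+|\nabla u|^q+\lambda u=g(x)$ with $q>2$ and a prescribed source $g$ that blows up on $\partial\Omega$. It was anticipated by Lasry and Lions \cite{LL}. Nikitin \cite{Nik} recently proved it in $C^2$ domains, together with gradient asymptotics and a local $C^1$ convergence result for vanishing viscosity. That work concerns linear diffusion and rests on stochastic control. We do not use its results.

Here is the plan of the proofs. The exponential substitution and the natural-growth estimates used in \cite{Le} require $q\le p$. We compare functions at contact points instead, where the gradient terms cancel for every $q$. Barriers built on a regularized distance, in the spirit of \cite{Lie85}, give \eqref{V} for $q\le q_*$. For $q>q_*$ we use cusps centered at boundary points, a device familiar from \cite{CLP}. When $q\le q_*$, an interior gradient estimate lets us pass from \eqref{V} to \eqref{G} by rescaling, as in \cite{ES,Le}. The main difficulty is \eqref{G} for $q>q_*$. There the rescaled diffusion is degenerate and has a vanishing coefficient, so elliptic estimates give no compactness of gradients. Proposition \ref{prop:vv} deals with this. It follows a direction of almost steepest descent through all dyadic scales above the viscous one, and then applies a Liouville argument at the viscous scale.

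For $\gamma\le1$ no value of $q$ is critical. The following two statements extend \cite[Theorems 4--6]{Le} to all $q$ and to rougher domains. We do not claim that their hypotheses on $\Omega$ are optimal.

\begin{theorem}\label{th:one}
Let $\gamma=1$ and $\kappa_*=(p/(p-1))^{1/p}$. Assume that $\omega(t)\ln t\to0$ as $t\to0^+$, which is the case in every $C^{1,\rm Dini}$ domain. Then every solution of \eqref{main} satisfies
\[
\frac{u(x)}{d(x)(-\ln d(x))^{1/p}}\to\kappa_*,\qquad
\frac{\nabla u(x)}{(-\ln d(x))^{1/p}}-\kappa_*\eta(x)\to0\qquad\text{as }d(x)\to0.
\]
\end{theorem}

\begin{theorem}\label{th:weak}
Let $0<\gamma<1$, and let $\Omega$ be a $C^{1,\alpha_0}$ domain with $0<\alpha_0<1$. Then every solution of \eqref{main} lies in $C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$, and its inward normal derivative has a positive lower bound on $\partial\Omega$.
\end{theorem}

Our last result shows that solutions exist in all the domains where asymptotics are asserted above.

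\begin{theorem}\label{th:exist}
Let $f$ be nonnegative and bounded. Suppose either that $\Omega$ satisfies \eqref{F}, or that $\vartheta>0$ and $q>p$. Then \eqref{main} has a solution. It is unique if $f$ is also nonincreasing.
\end{theorem}

Section \ref{sect2} contains the estimates for $u$. Section \ref{sect3} contains those for $\nabla u$ and completes the proofs of the boundary results. Theorem \ref{th:exist} is proved in Section \ref{sect4}.

\section{Sharp asymptotics for solutions}\label{sect2}
The goal of this section is the following description of $u$ itself.

\begin{theorem}\label{th:values}
Let $u$ be a solution of \eqref{main}.
\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{th:sub}, \eqref{F} implies \eqref{V}.
\item[(ii)] In the setting of Theorem \ref{th:super}, \eqref{V} holds.
\item[(iii)] In the setting of Theorem \ref{th:one}, $u/(d(-\ln d)^{1/p})\to\kappa_*$ as $d\to0$.
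\item[(iv)] In the setting of Theorem \ref{th:weak}, $c_1d\le u\le c_2d$ in $\Omega$ for some $c_1,c_2>0$.
\end{enumerate}
\end{theorem}

For an open set $D$, let $\X(D)$ be the set of $w\in C^1(D)$ whose distributional $p$-Laplacian is a continuous function in $D$. Solutions of \eqref{main} belong to $\X(\Omega)$. If $w\in\X(D)$ and $h$ is $C^2$ with $h'>0$ on the range of $w$, the product rule shows that $h(w)\in\X(D)$ and
\begin{equation}\label{chain}
\Delta_ph(w)=h'(w)^{p-1}\Delta_pw+(p-1)h'(w)^{p-2}h''(w)|\nabla w|^p.
\end{equation}
For positive $w\in\X(D)$ we put
\[
\Q[w]=w^\gamma\left(-\Delta_pw+\vartheta|\nabla w|^q\right).
\]
A solution of \eqref{main} then satisfies
\begin{equation}\label{Qu}
\Q[u]=1+u^\gamma f(u)\to1\quad\text{as }d\to0.
\end{equation}

We first record a standard contact principle in a form that allows critical points.

\begin{lemma}[Contact and comparison]\label{lem:contact}
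Let $D$ be bounded and open, and let $v_1,v_2\in\X(D)\cap C(\overline D)$.
\begin{enumerate}
\item[(i)] If $\max_{\overline D}(v_1-v_2)>\max_{\partial D}(v_1-v_2)$, then $v_1-v_2$ has a maximum point in $D$ at which $\nabla v_1=\nabla v_2$ and $\Delta_pv_1\le\Delta_pv_2$.
\item[(ii)] Suppose that $v_1,v_2>0$ and $\Q[v_1]\le c\le\Q[v_2]$ in $D$ for a constant $c>0$. If $v_1\le v_2$ on $\partial D$, then $v_1\le v_2$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maximum $M$ is attained on a compact set $E\subset D$, where the gradients agree. Suppose that $\Delta_pv_1>\Delta_pv_2$ on $E$. For small $s>0$, the function $\varphi=(v_1-v_2-M+s)^+$ has compact support in the open set $\{\Delta_pv_1>\Delta_pv_2\}$. Hence
\[
0\le\int_D\langle|\nabla v_1|^{p-2}\nabla v_1-|\nabla v_2|^{p-2}\nabla v_2,\nabla\varphi\rangle=-\int_D(\Delta_pv_1-\Delta_pv_2)\varphi<0,
\]
which is absurd.

(ii) Otherwise (i) provides a point at which $v_1>v_2$ and
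\[
cv_1^{-\gamma}\ge-\Delta_pv_1+\vartheta|\nabla v_1|^q\ge-\Delta_pv_2+\vartheta|\nabla v_2|^q\ge cv_2^{-\gamma}.
\]
These two statements are incompatible.
\end{proof}

\begin{lemma}[The distance function]\label{lem:dist}\leavevmode
\begin{enumerate}
\item[(i)] There is $\rho\in C^\infty(\Omega)$ with $d/2\le\rho\le2d$ and
\[
|\rho/d-1|+|\nabla\rho-\eta|+d\,|D^2\rho|\le C\omega(2d)\quad\text{in }\Omega.
\]
\item[(ii)] If some $v\in C^1(\Omega)$ satisfies $v/d\to1$ and $|\nabla v|\to1$ as $d\to0$, then \eqref{I} holds. In particular, \eqref{F} implies \eqref{I}.
\item[(iii)] If $\Omega$ is a $C^1$ domain whose normal has modulus of continuity $\omega_0$, then $\omega(t)\le C\omega_0(Ct)$ for small $t$. If $\omega_0$ is a Dini modulus, then $\omega(t)\ln t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a Whitney partition of unity of $\Omega$ (see \cite[Chapter VI]{Stein}). It consists of functions $0\le\varphi_j\in C_c^\infty(B_{d(x_j)/8}(x_j))$ with bounded overlap, $\sum_j\varphi_j=1$, and $|D^k\varphi_j|\le Cd(x_j)^{-k}$ for $k=1,2$. Write $\pi_x(z)=\langle z-\hat x,\eta(x)\rangle$ and set $\rho=\sum_j\varphi_j\pi_{x_j}$. On the support of $\varphi_j$, both $d$ and $\pi_{x_j}$ lie between $\frac78d(x_j)$ and $\frac98d(x_j)$. Thus $d/2\le\rho\le2d$.

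If $x$ lies in that support, then $B_{d(x)/4}(x)\subset B_{d(x_j)/2}(x_j)$. The affine function $\pi_{x_j}-\pi_x$ is therefore bounded by $3d(x)\omega(2d(x))$ on $B_{d(x)/4}(x)$, and its gradient is bounded by $12\omega(2d(x))$. The estimate follows by evaluating $\rho-\pi_x=\sum_j\varphi_j(\pi_{x_j}-\pi_x)$ and its first two derivatives at $x$.

(ii) Let $\delta=d(x)$ be small, so that $\nabla v\ne0$ in $B_\delta(x)\subset I_{2\delta}$. Peano's theorem gives a solution of $X'=\nabla v(X)/|\nabla v(X)|$ with $X(0)=x$. It has unit speed, so it exists on $[0,\delta)$ and tends to a point $z$ with $|z-x|\le\delta$. Since $v(X(t))\ge v(x)+(1-o(1))t$, we get $|z-\hat x|\ge d(z)\ge(2-o(1))\delta$. By the parallelogram law,
\[
|z-(2x-\hat x)|^2=2|z-x|^2+2|x-\hat x|^2-|z-\hat x|^2=o(\delta^2).
\]
Hence $(2-o(1))\delta\le d(2x-\hat x)\le2\delta$. Under \eqref{F} we may take $v=\rho$.

(iii) The vector $\eta(x)$ is the inward normal at $\hat x$. Choose coordinates with $\hat x=0$ and $\eta(x)=e_N$, and let $\delta=d(x)$ be small. In $B_{4\delta}$ the boundary is a graph over $\{z_N=0\}$ of height at most $C\delta\omega_0(C\delta)$. If $|z-x|\le\delta/2$, the boundary points nearest to $z$ lie in that ball, so $|d(z)-z_N|\le C\delta\omega_0(C\delta)$. The last claim follows from $\omega_0(t)\ln(1/t)\le2\int_t^{\sqrt t}\omega_0(s)s^{-1}\,ds$.
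\end{proof}

Under \eqref{F}, part (i) gives, near the boundary,
\begin{equation}\label{rho}
|\nabla\rho|=1+O(\omega(2d)),\qquad\rho\Delta_p\rho=O(\omega(2d)).
\end{equation}
For a $C^2$ function $h$ with $h>0$ and $h'>0$, put
\[
m=\frac{th'}h,\qquad k=-\frac{th''}{h'}=1-m-\frac{tm'}m.
\]
With $h,m,k$ evaluated at $t=\rho(x)$, formula \eqref{chain} yields
\begin{equation}\label{barrier}
\Q[h(\rho)]=\frac{h^{\gamma+p-1}}{t^p}m^{p-1}\bigl((p-1)k|\nabla\rho|^p-\rho\Delta_p\rho\bigr)+\vartheta\frac{h^{\gamma+q}}{t^q}m^q|\nabla\rho|^q.
\end{equation}

\begin{lemma}[Families of barriers]\label{lem:family}
Assume \eqref{F} and let $u$ solve \eqref{main}. For $K\ge1$, let $h_K\in C^2((0,t_0))$ satisfy $h_K'>0$ and $h_K(0^+)=0$. Let $c,\delta>0$ be independent of $K$.
\begin{enumerate}
\item[(i)] Suppose that $\Q[h_K(\rho)]\ge c>1$ in $I_\delta$ for all $K$, and that $h_K\to\infty$ pointwise as $K\to\infty$. Then $u\le h_K(\rho)$ near $\partial\Omega$ for some $K$.
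\item[(ii)] Suppose that $\Q[h_K(\rho)]\le c<1$ in $I_\delta$ for all $K$, and that $h_K\to0$ pointwise. Then $u\ge h_K(\rho)$ near $\partial\Omega$ for some $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Qu} we may reduce $\delta$ so that, in $I_\delta$, we have $\Q[u]\le c$ in case (i) and $\Q[u]\ge c$ in case (ii). On the compact set $\{d=\delta\}$, both $u$ and $\rho$ lie between positive constants. So the desired inequality holds there for large $K$. On $\partial\Omega$ both sides vanish. Now apply Lemma \ref{lem:contact}(ii) in $I_\delta$.
\end{proof}

We also need a cone with a rounded tip. For $\tau>0$ let
\[
\Psi_\tau(t)=\int_0^t\left(\frac s{s+\tau}\right)^{\frac1{p-1}}ds,\qquad\psi_\tau(y)=\Psi_\tau(|y|).
\]
Then $|\nabla\psi_\tau|^{p-2}\nabla\psi_\tau=y/(|y|+\tau)$, and $0<1-\Psi_\tau'(t)\le C\tau/(t+\tau)\le C\sqrt{\tau/t}$ with $C=C(p)$. Consequently $\psi_\tau\in\X(\R^N)$ and
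\begin{equation}\label{cone}
\Delta_p\psi_\tau(y)\le\frac N{|y|+\tau},\qquad t-C\sqrt{\tau t}\le\Psi_\tau(t)<t\quad\text{for }t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:values}]
In this proof, $o(1)$ refers to $d\to0$. All error terms are uniform in $K\ge1$ and in small $|\beta|$.

\textit{Case (i).} For $\kappa>0$ take
\[
h_K(t)=t^aZ,\qquad Z=\kappa(1+Kt)^\beta.
\]
With $s=Kt/(1+Kt)\in(0,1)$ we have $m=a+\beta s$ and $tm'=\beta s(1-s)$, so $k=1-a+O(|\beta|)$. Let $\mu=a(\gamma+q)-q$, which is positive for $q<q_*$ and zero for $q=q_*$. Under our hypotheses, $\vartheta t^\mu\ge\vartheta_*$ and $\vartheta t^\mu\to\vartheta_*$ as $t\to0$. By \eqref{rho} and \eqref{barrier},
\[
\Q[h_K(\rho)]=\bigl(1+O(|\beta|)+o(1)\bigr)\Bigl[(p-1)(1-a)a^{p-1}Z^{\gamma+p-1}+\vartheta t^\mu a^qZ^{\gamma+q}\Bigr].
\]
If $\kappa>A$, choose $\beta>0$ small. Then $Z\ge\kappa$, the square bracket is at least $P(\kappa)>1$, and Lemma \ref{lem:family}(i) gives $\limsup u/d^a\le\kappa$. If $\kappa<A$, choose $\beta<0$ with $|\beta|$ small. Then $Z\le\kappa$ and the bracket is at most $P(\kappa)+o(1)$, where $P(\kappa)<1$. Lemma \ref{lem:family}(ii) gives $\liminf u/d^a\ge\kappa$. Letting $\kappa\to A$ proves \eqref{V}.

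\textit{Case (ii).} Now $a\gamma=(1-a)q$ and $\vartheta a^q=A^{-q-\gamma}$. The hypothesis $q>q_*$ is equivalent to
\begin{equation}\label{sigma}
\sigma:=a(\gamma+p-1)-p=(1-a)(q-p+1)-1>0.
\end{equation}
Fix $\kappa>A$ and $1<c<(\kappa/A)^{q+\gamma}$. For $z\in\partial\Omega$ and $K\ge0$, set $V(x)=h(t)$, where $t=|x-z|$ and $h(t)=\kappa t^a+Kt$. Concavity of $h$ gives $\Delta_pV\le(N-1)(h')^{p-1}/t$. Since $h\ge\kappa t^a$ and $h'\ge a\kappa t^{a-1}$, for small $t$ we get
\[
\Q[V]\ge\vartheta h^\gamma(h')^q\left(1-\frac{N-1}{\vartheta t(h')^{q-p+1}}\right)\ge(\kappa/A)^{q+\gamma}(1-Ct^\sigma).
\]
Hence there is $\delta>0$, independent of $z$ and $K$, such that $\Q[u]\le c\le\Q[V]$ in $\Omega\cap B_\delta(z)$. With $K=\|u\|_\infty/\delta$, Lemma \ref{lem:contact}(ii) gives $u\le V$ in this set. Choosing $z=\hat x$, we obtain $u\le\kappa d^a+Kd$ in $I_\delta$. Thus $\limsup u/d^a\le A$.

Next fix $0<\kappa<A$, $(\kappa/A)^{q+\gamma}<c<1$ and $\tau>0$. Put
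\[
\phi=\kappa\bigl[(1-\psi_\tau)^a-(1-\Psi_\tau(1))^a\bigr]\quad\text{on }\overline{B_1}.
\]
This function is positive in $B_1$ and zero on $\partial B_1$. Since $\Psi_\tau(1)<1$, \eqref{chain} shows that $\Delta_p\phi$ is continuous and bounded. Since $|\nabla\psi_\tau|\le1$, we have $\vartheta\phi^\gamma|\nabla\phi|^q\le(\kappa/A)^{q+\gamma}$. For $x\in\Omega$ and $r=d(x)$, the function $V(z)=r^a\phi((z-x)/r)$ therefore satisfies
\[
\Q[V]\le C_\tau r^\sigma+(\kappa/A)^{q+\gamma}\le c\le\Q[u]\quad\text{in }B_r(x)\subset I_{2r}
\]
once $r$ is small. Lemma \ref{lem:contact}(ii) gives $u(x)\ge\phi(0)d(x)^a$. By \eqref{cone}, $\phi(0)\to\kappa$ as $\tau\to0$. Thus $\liminf u/d^a\ge A$.

\textit{Case (iii).} Write $\ell=-\ln t$ and take
\[
h_K(t)=t\ell^{1/p}Z,\qquad Z=\kappa(1+K/\ell)^\beta.
\]
With $s=K/(K+\ell)$ we have $ts'=s(1-s)/\ell$ and
\[
m=1-\frac{1/p-\beta s}\ell,\qquad tm'=O(\ell^{-2}),\qquad k=\frac{1/p-\beta s}\ell+O(\ell^{-2}).
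\]
The hypothesis on $\omega$ and \eqref{rho} give $\ell\rho\Delta_p\rho=o(1)$. So the first term on the right of \eqref{barrier} equals $(Z/\kappa_*)^p(1+O(|\beta|)+o(1))$. The second term lies between $0$ and $CtZ^{q+1}\ell^{(q+1)/p}$, so it is $o(1)$ when $\beta<0$. For small $|\beta|$, Lemma \ref{lem:family}(i) applies if $\kappa>\kappa_*$ and $\beta>0$, and Lemma \ref{lem:family}(ii) applies if $\kappa<\kappa_*$ and $\beta<0$. For fixed $K$ we have $Z\to\kappa$ as $t\to0$, and the claim follows.

\textit{Case (iv).} Fix $0<\beta<\min\{\alpha_0,1-\gamma\}$, and take $h_K^\pm(t)=K^{\pm1}(t\mp t^{1+\beta})$. Then $m\to1$, and $\omega(2d)=O(t^{\alpha_0})$ by Lemma \ref{lem:dist}(iii). Hence
\[
(p-1)k|\nabla\rho|^p-\rho\Delta_p\rho=\pm(p-1+o(1))\beta(1+\beta)t^\beta.
\]
Near the boundary, \eqref{barrier} gives $\Q[h_K^+(\rho)]\ge ct^{\gamma-1+\beta}\to\infty$ and $\Q[h_K^-(\rho)]\le Ct^\gamma\to0$. Lemma \ref{lem:family} yields the two bounds near $\partial\Omega$. They extend to $\Omega$ because $u$ is positive and continuous.
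\end{proof}

\section{Gradient estimates}\label{sect3}
We use two classical regularity facts. First, if $|w|+|\Delta_pw|\le M$ in a ball, then $w$ is bounded in $C^{1,\alpha}$ on each smaller ball, with constants depending only on $N$, $p$, $M$ and the balls \cite{DiB,Tol}. Second, a $C^1$ solution of $-\Delta_pw+\theta|\nabla w|^q=g(w)$ with $g$ smooth is smooth on $\{\nabla w\ne0\}$, where the equation is locally uniformly elliptic.

\subsection{Interior bounds and rescaling}

\begin{lemma}[Extremal translations]\label{lem:translate}
Let $W\in C^1(\R^N)$ have bounded gradient and solve $-\Delta_pW+\theta|\nabla W|^q=c$, where $\theta$ and $c$ are constants. Suppose that $|\nu|=1$ and $\partial_\nu W(z_j)\to s:=\sup\partial_\nu W>0$. Then a subsequence of $W(z_j+\cdot)-W(z_j)$ converges in $C^1_{\rm loc}$ to a solution $\widetilde W$ with $\partial_\nu\widetilde W\equiv s$.
\end{lemma}

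\begin{proof}
The $C^{1,\alpha}$ estimate gives a limit $\widetilde W$, and $\partial_\nu\widetilde W\le s=\partial_\nu\widetilde W(0)$. Near each point of the closed set $\{\partial_\nu\widetilde W=s\}$ the gradient does not vanish. There $\widetilde W$ is smooth, and $\partial_\nu\widetilde W$ solves a linear elliptic equation with no zeroth-order term. By the strong maximum principle the set is open, so it is all of $\R^N$.
\end{proof}

The next estimate is uniform in the coefficient $\theta$. Its proof follows the rescaling method of \cite{PQS}. For $g=0$, related bounds were obtained by Bernstein's method in \cite{BGV}.

\begin{lemma}[Interior gradient bound]\label{lem:grad}
Let $\theta\ge0$, and let $w\in C^1(B_{3/4})$ solve $-\Delta_pw+\theta|\nabla w|^q=g$, with $|w|\le M$ and $|g|\le M(1+\theta)$. Then $|\nabla w|\le C(N,p,q,M)$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Otherwise there are $w_n,\theta_n,g_n$ for which the maximum of $(\frac23-|y|)|\nabla w_n(y)|$ over $\overline{B_{2/3}}$ tends to infinity. Let it be attained at $y_n$, and put $m_n=|\nabla w_n(y_n)|$ and $r_n=\frac12(\frac23-|y_n|)$. Then $r_nm_n\to\infty$ and $|\nabla w_n|\le2m_n$ in $B_{r_n}(y_n)$. Define
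\[
\lambda_n=\frac1{m_n+\theta_nm_n^{q-p+1}},\qquad t_n=1-\lambda_nm_n\in[0,1),\qquad W_n(z)=\frac{w_n(y_n+\lambda_nz)-w_n(y_n)}{\lambda_nm_n}.
\]
In $B_{r_nm_n}$ we have $|\nabla W_n|\le2$, $(1-t_n)|W_n|\le2M$, and
\[
\bigl|-\Delta_pW_n+t_n|\nabla W_n|^q\bigr|\le\lambda_nm_n^{1-p}M(1+\theta_n)\le M(m_n^{-p}+m_n^{-q})\to0.
\]
Along a subsequence, $t_n\to t$ and $W_n\to W$ in $C^1_{\rm loc}(\R^N)$. The limit satisfies
\[
-\Delta_pW+t|\nabla W|^q=0,\qquad|\nabla W(0)|=1,\qquad|\nabla W|\le2,\qquad(1-t)|W|\le2M.
\]
Let $s=\sup|\nabla W|$, and choose $z_j$ and a unit vector $\nu$ with $\nabla W(z_j)\to s\nu$. The function given by Lemma \ref{lem:translate} has $|\nabla\widetilde W|\le s$, so $\nabla\widetilde W\equiv s\nu$. The equation then forces $t=0$. But then $W$ is bounded, and so is $\widetilde W$, a contradiction.
\end{proof}

Let $U(t)$ denote $t^a$ if $\gamma>1$, $t(-\ln t)^{1/p}$ if $\gamma=1$, and $t$ if $\gamma<1$. Suppose that a solution $u$ is comparable to $U(d)$ near $\partial\Omega$. For small $\delta=d(x)$, the function
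\begin{equation}\label{resc}
w(y)=u(x+\delta y)/U(\delta),\qquad y\in B_{3/4},
\end{equation}
lies between two fixed positive constants. By \eqref{Qu} it solves
\begin{equation}\label{resc-eq}
-\Delta_pw+\theta|\nabla w|^q=\Lambda(1+o(1))w^{-\gamma},\qquad
\theta=\vartheta\delta^{p-q}U(\delta)^{q-p+1},\quad\Lambda=\delta^pU(\delta)^{1-p-\gamma}.
\end{equation}
As $\delta\to0$ the coefficients behave as follows.
\begin{itemize}
\item In Theorem \ref{th:sub}, $\Lambda=1$ and $\theta=\vartheta\delta^\mu\to\vartheta_*$.
\item In Theorem \ref{th:super}, $\Lambda=\delta^{-\sigma}$ and $\theta=\vartheta\Lambda$.
\item For $\gamma\le1$, $\Lambda\to0$ and $\theta\to0$.
\end{itemize}
Lemma \ref{lem:grad} applies in all three cases and gives
\begin{equation}\label{grad-bound}
|\nabla u|\le CU(d)/d\quad\text{near }\partial\Omega.
\end{equation}
In the first and third cases $\Delta_pw$ is then bounded in $B_{1/2}$, so the functions \eqref{resc} are precompact in $C^1_{\rm loc}(B_{1/2})$.

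If $\gamma>1$, then \eqref{grad-bound} extends to $\Omega$ and shows that $u^{1/a}$ has bounded gradient. Its extension by zero is Lipschitz on $\R^N$, and so $u\in C^{0,a}(\overline\Omega)$. Thus the gradient bound and the H\"older regularity in Theorems \ref{th:sub} and \ref{th:super} follow from \eqref{V}.

We test limits as $d\to0$ along sequences. Given $x_n\in\Omega$ with $\delta_n=d(x_n)\to0$ and nearest points $\hat x_n$, we can always pass to a subsequence such that
\begin{equation}\label{seq}
\eta(x_n)\to e,\qquad d_n(y):=d(x_n+\delta_ny)/\delta_n\to d_\infty(y)\quad\text{locally uniformly in }\R^N.
\end{equation}
The limit $d_\infty$ is $1$-Lipschitz, and $d_\infty(-te)=1-t$ for $0\le t\le1$. Condition \eqref{F} says precisely that $d_\infty(y)=1+\langle e,y\rangle$ in $B_{1/2}$ for every such sequence.

\begin{proof}[Proof of Theorem \ref{th:sub}]
Assume \eqref{F}. Theorem \ref{th:values} gives \eqref{V}. Along a sequence \eqref{seq}, the functions $w_n$ defined by \eqref{resc} converge to $A(1+\langle e,y\rangle)^a$ in $B_{1/2}$. By precompactness the convergence holds in $C^1_{\rm loc}$. Hence $\delta_n^{1-a}\nabla u(x_n)=\nabla w_n(0)\to aAe$, which proves \eqref{G}.

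Assume \eqref{G}. For $0<t\le d(x)$, the point $\hat x+t\eta(x)$ is at distance $t$ from $\partial\Omega$ and has $\hat x$ as a nearest point. Integrating \eqref{G} along this segment gives \eqref{V}.

Assume \eqref{V}, and take a sequence \eqref{seq}. Then $w_n\to w=Ad_\infty^a$ in $C^1_{\rm loc}(B_{1/2})$. In particular $d_\infty$ is $C^1$ there, and by \eqref{resc-eq},
\[
-\Delta_pw+\vartheta_*|\nabla w|^q=w^{-\gamma}\quad\text{in }B_{1/2}.
\]
For $y\in B_{1/2}$ and $0<t<1/2$, the identity $\min_{|\xi|=1}d_n(y+t\xi)=d_n(y)-t$ passes to the limit. Hence $|\nabla d_\infty|=1$, and so $w$ and $d_\infty$ are smooth. By \eqref{chain}, the equation becomes
\[
P(A)-a^{p-1}A^{\gamma+p-1}d_\infty\Delta d_\infty=1.
\]
Thus $d_\infty$ is harmonic, and $2|D^2d_\infty|^2=\Delta|\nabla d_\infty|^2=0$. So $d_\infty$ is affine in $B_{1/2}$ with unit gradient. Since $d_\infty(-te)=1-t$, it equals $1+\langle e,y\rangle$. This proves \eqref{F}.
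\end{proof}

\subsection{The range $q>q_*$}
The following proposition replaces the $C^1$ compactness that is missing in this range.

\begin{proposition}[Gradients under vanishing diffusion]\label{prop:vv}
Let $q>p$, $L\ge1$ and $\eps_n\to0^+$. Suppose that $w_n\in\X(B_{1/2})$ and $b_n\in C(B_{1/2})$ satisfy
\begin{equation}\label{vv}
|\nabla w_n|\le L,\qquad L^{-1}\le b_n\le L,\qquad\bigl|-\eps_nb_n\Delta_pw_n+|\nabla w_n|^q-1\bigr|\le L\eps_n.
\end{equation}
Assume that $b_n\to b$ and $w_n\to w_\infty$ uniformly, and that $w_\infty$ is differentiable at $0$ with $\nabla w_\infty(0)=e$, $|e|=1$. Then $\nabla w_n(0)\to e$.
\end{proposition}

\begin{proof}
We take $n$ large and abbreviate $w=w_n$ and $\eps=\eps_n$. Constants $C$ depend only on $N$, $p$ and $L$.

\textit{Step 1: the slope is at most about one.} We claim that
\begin{equation}\label{up}
w(x)-w(y)\le|x-y|+C\bigl(\sqrt{\eps|x-y|}+|x-y|^2\bigr)\quad\text{for }x,y\in B_{1/8}.
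\end{equation}
Put $C_1=L+(N+p-2)L^p$, $K=4L+C_1$ and $\Phi(t)=t+K(\sqrt{\eps t}+t^2)$. Let $\phi=w(y)+\Phi(|\cdot-y|)$ in $D=B_{1/4}(y)\setminus\{y\}$. Since $\Phi(1/4)\ge L/4$, we have $w\le\phi$ on $\partial D$.

Suppose that $w>\phi$ somewhere in $D$. Lemma \ref{lem:contact}(i) gives a point, at some distance $t\in(0,1/4)$ from $y$, where
\[
|\nabla w|=\Phi'(t)\le L,\qquad\Delta_pw\le\Delta_p\phi\le(N+p-2)\Phi'(t)^{p-1}/t.
\]
The last inequality uses $\Phi''\le2K\le\Phi'/t$. Set $s=\sqrt{\eps/t}$. From $1+Ks/2\le\Phi'(t)\le L$ we get $s\le1/2$. Then \eqref{vv} gives
\[
1+Ks/2\le\Phi'(t)^q\le1+C_1s^2\le1+C_1s/2,
\]
which contradicts $K>C_1$. This proves \eqref{up}.

\textit{Step 2: there is a descent of slope about one.} We claim that for $x\in B_{1/8}$ and $0<r\le1/4$ there is a point $y$ with
\begin{equation}\label{down}
|x-y|=r,\qquad w(x)-w(y)\ge r-C\sqrt{\eps r}.
\end{equation}
Let $\tau=(N+2)L\eps$, which we may assume is at most $1/2$. Apply Lemma \ref{lem:contact}(i) in $B_r(x)$ to $v_1=-\psi_\tau(\cdot-x)$ and $v_2=w$. If $v_1-v_2$ did not attain its maximum on $\partial B_r(x)$, there would be a point at distance $t<r$ from $x$ where
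\[
-\Delta_pw\le\frac N{t+\tau},\qquad|\nabla w|^q=\Psi_\tau'(t)^q\le\Psi_\tau'(t)^{p-1}=1-\frac\tau{t+\tau}.
\]
By \eqref{vv}, this would give $-L\eps\le(NL\eps-\tau)/(t+\tau)\le-2L\eps$, which is false. So the maximum is attained at some $y\in\partial B_r(x)$. Comparing with the value at $x$ gives $w(x)-w(y)\ge\Psi_\tau(r)$, and \eqref{cone} yields \eqref{down}.

\textit{Step 3: the direction of descent at the viscous scale.} Set
\[
W_n(z)=\frac{w_n(\eps_nz)-w_n(0)}{\eps_n}.
\]
By \eqref{vv}, $\nabla W_n$ and $\Delta_pW_n$ are uniformly bounded. So every subsequence has a further subsequence that converges in $C^1_{\rm loc}(\R^N)$ to some $W$. Since $\nabla w_n(0)=\nabla W_n(0)$, it suffices to show that $\nabla W\equiv e$. By \eqref{vv} and \eqref{up}, we have $|\nabla W|\le L$ and
\begin{gather}
-b(0)\Delta_pW+|\nabla W|^q=1\quad\text{in }\R^N,\label{Weq}\\
W(z)-W(z')\le|z-z'|+C|z-z'|^{1/2}\quad\text{for }z,z'\in\R^N.\label{Wup}
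\end{gather}
In this step we prove that
\begin{equation}\label{Wdown}
W(z)-W(z-Re)\ge R-CR^{3/4}\quad\text{for }z\in\R^N,\ R\ge1.
\end{equation}

Fix $z$, $R$ and $0<\lambda<1/16$. Put $y_0=\eps z$ and $r_k=2^{k-1}R\eps$, and let $j=j(n)$ be the index with $\lambda/2<r_j\le\lambda$. Apply \eqref{down} at $y_0$ with radius $r_1$ to get $y_1$. For $1\le k<j$, apply it at $y_k$ with radius $r_k$ to get $y_{k+1}$. The first $k$ steps have total length $r_k$, so all these points lie in $B_{2\lambda}\subset B_{1/8}$ for large $n$. Summing the errors, which form a geometric series, we find
\begin{equation}\label{sum}
w(y_0)-w(y_k)\ge r_k-C\sqrt{\eps r_k},\qquad1\le k\le j.
\end{equation}
Let $\xi_k=(y_0-y_k)/r_k$. From \eqref{up} and \eqref{sum},
\[
0\le1-|\xi_k|\le C\bigl(\sqrt{\eps/r_k}+r_k\bigr).
\]
Now $\xi_{k+1}$ is the midpoint of $\xi_k$ and the unit vector $(y_k-y_{k+1})/r_k$. The parallelogram law gives
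\[
|\xi_{k+1}-\xi_k|^2=\tfrac12(|\xi_k|^2+1)-|\xi_{k+1}|^2\le2(1-|\xi_{k+1}|).
\]
Taking square roots and summing over $k$, we obtain a bound that does not depend on the number of scales:
\begin{equation}\label{turn}
|\xi_j-\xi_1|\le C\sum_{k=1}^j\bigl((\eps/r_k)^{1/4}+r_k^{1/2}\bigr)\le C\bigl(R^{-1/4}+\lambda^{1/2}\bigr).
\end{equation}

At the largest scale we use the differentiability of $w_\infty$. The quantity
\[
\chi(\lambda)=\lambda^{-1}\sup_{|y|\le2\lambda}|w_\infty(y)-w_\infty(0)-\langle e,y\rangle|
\]
tends to zero with $\lambda$, and
\[
w(y_0)-w(y_j)\le r_j\langle e,\xi_j\rangle+2\lambda\chi(\lambda)+2\|w_n-w_\infty\|_\infty.
\]
Together with \eqref{sum} and $r_j>\lambda/2$, this gives
\[
|\xi_j-e|^2\le2(1-\langle e,\xi_j\rangle)\le8\chi(\lambda)+o(1)\quad\text{as }n\to\infty.
\]
By \eqref{turn}, $\limsup_n|\xi_1-e|\le C(R^{-1/4}+\lambda^{1/2}+\chi(\lambda)^{1/2})$. Since $y_1=\eps(z-R\xi_1)$, the case $k=1$ of \eqref{sum} yields
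\[
W_n(z)-W_n(z-Re)\ge R-CR^{1/2}-LR|\xi_1-e|.
\]
Letting $n\to\infty$ and then $\lambda\to0$ proves \eqref{Wdown}.

\textit{Step 4: identification of $W$.} Let $\nu$ be a unit vector orthogonal to $e$, and suppose that $s=\sup\partial_\nu W>0$. Lemma \ref{lem:translate} gives a limit of translates $\widetilde W$ with $\partial_\nu\widetilde W\equiv s$. It still satisfies \eqref{Wup} and \eqref{Wdown}, so
\[
(1+s^2)R-CR^{3/4}\le\widetilde W(sR\nu)-\widetilde W(-Re)\le\sqrt{1+s^2}\,R+CR^{1/2}.
\]
This fails for large $R$. Hence $\partial_\nu W\le0$ for every $\nu\perp e$, and so $W(z)=g(\langle e,z\rangle)$ for some function $g$.

By \eqref{Weq}, the bounded function $J=|g'|^{p-2}g'$ solves $b(0)J'=|J|^{q/(p-1)}-1$ on $\R$. If $J(t_0)>1$, then $J'\ge J'(t_0)>0$ on $[t_0,\infty)$, contradicting boundedness. If $J(t_0)<1$, then $J\le\max\{J(t_0),0\}<1$ on $[t_0,\infty)$, because $J'<0$ wherever $|J|<1$. This contradicts the inequality $g(t_0+R)-g(t_0)\ge R-CR^{3/4}$ for large $R$. Therefore $J\equiv1$ and $\nabla W\equiv e$.
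\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
Part (i) follows from Theorem \ref{th:values}(ii) and the discussion after \eqref{grad-bound}.

For (ii), let $v=(u/A)^{1/a}$. By (i), $v/d\to1$ and $\nabla v$ is bounded. Moreover, \eqref{G} is equivalent to $\nabla v-\eta\to0$. So \eqref{G} implies \eqref{I} by Lemma \ref{lem:dist}(ii).

Conversely, assume \eqref{I}. Let $c_0=a^{p-1}A^{\gamma+p-1}$, and let $\sigma$ be as in \eqref{sigma}. Substituting $u=Av^a$ in \eqref{Qu} and using \eqref{chain}, we get
\[
-c_0v^{1+\sigma}\Delta_pv+|\nabla v|^q-1=u^\gamma f(u)-c_0(p-1)(1-a)v^\sigma|\nabla v|^p.
\]
The right-hand side is $O(d^\sigma)$, because $a\gamma>\sigma$. Take a sequence \eqref{seq}, and put $w_n(y)=v(x_n+\delta_ny)/\delta_n$. Then $w_n\to d_\infty$ uniformly in $B_{1/2}$, where $\frac12\le d_\infty\le\frac32$. For large $n$, \eqref{vv} holds with $\eps_n=\delta_n^\sigma$, $b_n=c_0w_n^{1+\sigma}$ and a fixed $L$.

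It remains to check that $d_\infty$ is differentiable at $0$. We have $d_\infty(-e)=0$, and \eqref{I} gives $d_\infty(e)=2$. Since $d_\infty$ is $1$-Lipschitz,
\[
2-|y-e|\le d_\infty(y)\le|y+e|.
\]
Both bounds have value $1$ and gradient $e$ at $y=0$. So $d_\infty$ is differentiable there with gradient $e$. Proposition \ref{prop:vv} now gives $\nabla v(x_n)=\nabla w_n(0)\to e$, which proves \eqref{G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sob}]
A $C^1$ domain satisfies \eqref{F} and \eqref{I}. So \eqref{G} holds with $a=\max\{p/(\gamma+p-1),\,q/(q+\gamma)\}$, and $|\nabla u|$ is comparable to $d^{a-1}$ near $\partial\Omega$. In such a domain $d^{-s}$ is integrable exactly when $s<1$. Hence $\nabla u\in L^r(\Omega)$ exactly when $r<1/(1-a)$. In that case the compactly supported functions $(u-\eps)^+$ converge to $u$ in $W^{1,r}(\Omega)$.
\end{proof}

\subsection{The range $0<\gamma\le1$}

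\begin{proof}[Proof of Theorem \ref{th:one}]
The first limit is Theorem \ref{th:values}(iii). Together with \eqref{F}, it shows that along any sequence \eqref{seq} the functions \eqref{resc} converge to $\kappa_*(1+\langle e,y\rangle)$ in $B_{1/2}$. By precompactness the convergence holds in $C^1_{\rm loc}$. At $y=0$ we obtain $(-\ln\delta_n)^{-1/p}\nabla u(x_n)\to\kappa_*e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
By Theorem \ref{th:values}(iv) and \eqref{grad-bound}, $\nabla u$ is bounded. Hence $u\in W^{1,p}_0(\Omega)$, and $H=-\Delta_pu$ satisfies $|H|\le Cd^{-\gamma}$. Following an idea used in \cite{GST,Hai}, we write $H$ as the divergence of a H\"older continuous field. Put
\[
E(x)=\frac1{|\mathbb S^{N-1}|}\int_\Omega\frac{x-z}{|x-z|^N}H(z)\,dz,\qquad\text{so that }\operatorname{div}E=H\text{ in }\Omega.
\]
Since $\Omega$ is Lipschitz and $\gamma<1$, we have $\int_{\Omega\cap B_r(x)}|H|\le Cr^{N-\gamma}$ for all $x$ and $r$. For $r=|x-x'|$, summation over dyadic annuli gives
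\[
|E(x)-E(x')|\le C\sum_{k\le0}(2^kr)^{1-\gamma}+Cr\sum_{k>0}(2^kr)^{-\gamma}\le Cr^{1-\gamma}.
\]
Thus $u$ is a bounded weak solution of $\operatorname{div}(|\nabla u|^{p-2}\nabla u+E(x))=0$ with $E$ H\"older continuous. By \cite[Theorem 1]{Lie88}, such a solution with zero boundary values in a $C^{1,\alpha_0}$ domain belongs to $C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$. Finally, $u\ge c_1d$ shows that the inward normal derivative is at least $c_1$.
\end{proof}

\section{Existence of solutions}\label{sect4}

\begin{proof}[Proof of Theorem \ref{th:exist}]
If $f$ is nonincreasing, then $s^{-\gamma}+f(s)$ is strictly decreasing, and uniqueness follows from Lemma \ref{lem:contact}(i). We turn to existence.

\textit{Step 1: approximate problems.} Let $\Omega_j\subset\subset\Omega$, $j\ge2$, be smooth open sets that increase to $\Omega$. Put $g_j(s)=(s^++1/j)^{-\gamma}+f(s^++1/j)$, a bounded positive function. For $v\in C^1(\overline{\Omega_j})$, let $T(v)\in W^{1,p}_0(\Omega_j)$ solve
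\[
-\Delta_pT(v)=g_j(v)-\vartheta|\nabla v|^q.
\]
By the global $C^{1,\alpha}$ estimate of \cite{Lie88}, $T$ is a continuous compact map of $C^1(\overline{\Omega_j})$ into itself. If $v=tT(v)$ with $0<t\le1$, then
\[
-\Delta_pv+t^{p-1}\vartheta|\nabla v|^q=t^{p-1}g_j(v).
\]
We have $v\ge0$, since otherwise Lemma \ref{lem:contact}(i) would give a point with $\nabla v=0$ and $\Delta_pv\ge0$. Comparison with a multiple of the $p$-torsion function of $\Omega_j$ gives $v\le C_j\operatorname{dist}(\cdot,\partial\Omega_j)$. Applying Lemma \ref{lem:grad} to $v(x+ry)/r$ with $r=\operatorname{dist}(x,\partial\Omega_j)$, we bound $\nabla v$ independently of $v$ and $t$. By Schaefer's theorem, $T$ has a fixed point $v_j$. The function $u_j=v_j+1/j$ solves the equation of \eqref{main} in $\Omega_j$ and equals $1/j$ on $\partial\Omega_j$.

\textit{Step 2: upper bounds.} Let $\eps>1/j$ and let $D\subset\Omega_j$ be open. Suppose that $0\le V\in\X(D)\cap C(\overline D)$ satisfies
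\begin{equation}\label{supersol}
-\Delta_pV+\vartheta|\nabla V|^q\ge\eps^{-\gamma}+\sup f\quad\text{in }D,\qquad u_j\le\eps+V\quad\text{on }\partial D.
\end{equation}
Then $u_j\le\eps+V$ in $D$. Indeed, at a contact point given by Lemma \ref{lem:contact}(i) we would have both $u_j>\eps$ and $u_j^{-\gamma}\ge\eps^{-\gamma}$.

Write $p'=p/(p-1)$ and let $\Omega\subset B_R$. Taking $\eps=1$, $D=\Omega_j$ and $V=K(R^{p'}-|x|^{p'})$ with $K$ large, we get $u_j\le M$ with $M$ independent of $j$. Now fix any $\eps>0$.

If \eqref{F} holds, take $b=1/2$ and $V=K\rho^b$. By \eqref{chain} and \eqref{rho}, $-\Delta_pV\ge cK^{p-1}$ in a fixed set $I_\delta$. So \eqref{supersol} holds in $D=\Omega_j\cap I_\delta$ for large $K$, independently of $j$.

If $\vartheta>0$ and $q>p$, take $b=(q-p)/(q-p+1)$ and $V=K|x-z|^b$ with $z\in\partial\Omega$. Then
\[
-\Delta_pV+\vartheta|\nabla V|^q\ge\bigl(\vartheta(Kb)^q-(N-1)(Kb)^{p-1}\bigr)|x-z|^{(b-1)q}.
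\]
So \eqref{supersol} holds in $D=\Omega_j$ for large $K$, independently of $j$ and $z$.

In both cases we conclude that
\begin{equation}\label{modulus}
u_j\le\eps+K_\eps d^b\quad\text{in }\Omega_j,\qquad\text{for all }j>1/\eps.
\end{equation}

\textit{Step 3: passage to the limit.} Let $B_r(x_0)\subset\subset\Omega$. For small $\kappa>0$, the function $V=\kappa(r^{p'}-|x-x_0|^{p'})$ satisfies $\Q[V]\le1\le\Q[u_j]$ in this ball for all large $j$. Lemma \ref{lem:contact}(ii) gives $u_j\ge V$. Thus the $u_j$ are uniformly bounded and locally uniformly positive. By Lemma \ref{lem:grad} and the interior $C^{1,\alpha}$ estimate, a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $u$ of the equation. By \eqref{modulus}, $u\to0$ as $d\to0$. Hence $u$ solves \eqref{main}.
\end{proof}

\end{document}
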